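# Brownian motion on a fluctuating Helfrich membrane: rough homogenization uniformly in the ultraviolet cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djurdjevac, Kremp and Perkowski proved rough path homogenization for Brownian motion on a Helfrich membrane in three scaling regimes, with a fixed ultraviolet cutoff $N$. We remove the cutoff. As $N\to\infty$, the projected motion converges as a rough path to a planar Brownian motion with half the molecular diffusivity, even without rescaling space or time. The underlying estimate is uniform in the homogenization parameter and has the optimal order $1/\log N$. It also settles the regime $\alpha=1$, $2<\beta\le3$, which those authors list as open. In the critical regime $(\alpha,\beta)=(1,2)$ we show that their theorem holds uniformly in $N$, and we find the asymptotics of the effective diffusivity. We also show that the Stratonovich area correction, which they expected to be nonzero, vanishes.

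## 1. Model and results

### 1.1 The model

Fix $\kappa,\sigma>0$. For $k\in\mathbb Z^2\setminus\{0\}$ put
$$\Gamma_k=\kappa|2\pi k|^3+\sigma|2\pi k|,\qquad \Pi_k=(\kappa|2\pi k|^4+\sigma|2\pi k|^2)^{-1}.$$
Let $H_N$ be the space of real trigonometric polynomials $h=\sum_{0<|k|\le N}\hat h_ke^{2\pi ik\cdot x}$ on $\mathbb T^2$. The membrane is the Ornstein–Uhlenbeck process
$$dh_t=-\lambda\Gamma h_t\,dt+\sqrt{2\lambda\Gamma\Pi}\,dW_t .$$
Here $\lambda>0$, the operators $\Gamma,\Pi$ are Fourier multipliers, and $W$ is a standard Brownian motion in $H_N\subset L^2$. The invariant law $\mu$ is Gaussian, with $\int|\hat h_k|^2d\mu=\Pi_k$.

For $p\in\mathbb R^2$ and a symmetric matrix $H$ set
$$\Sigma(p)=\mathrm{Id}-\frac{p\otimes p}{1+|p|^2},\qquad \Phi(p)[H]=-\frac{p\,(\Sigma(p):H)}{1+|p|^2}.$$
We also write $\Sigma(h)=\Sigma(\nabla h(0))$ and $F(h)=\Phi(\nabla h(0))[\nabla^2h(0)]$. Let $\tau_yh=h(y+\cdot)$. Brownian motion on the graph of $h_t$, projected to the plane, solves
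$$dY_t=F(\omega_t)\,dt+\sqrt{2\Sigma(\omega_t)}\,dB_t,\qquad \omega_t=\tau_{Y_t}h_t, \tag{1}$$
with $B$ independent of $W$. Its generator is the Laplace–Beltrami operator $g^{-1/2}\nabla\cdot(g^{1/2}\Sigma\nabla)$, where $g=1+|\nabla h_t|^2$.

In the theorems, $h_0\sim\mu$ and $(Y_0,h_0)$ is independent of $(B,W)$. The point $Y_0$ may depend on $h_0$ in any way.

Write $Y-Y_0=A+M$ for the drift and martingale parts in (1). For $\varepsilon\in(0,1]$ put
$$X^\varepsilon_t=\varepsilon(Y_{t/\varepsilon^2}-Y_0),\qquad M_t^\varepsilon=\varepsilon M_{t/\varepsilon^2}.$$
The regime $(\alpha,\beta)=(1,\beta)$ of [DEPS, DKP] is $\lambda=\varepsilon^{2-\beta}$ with $\varepsilon\to0$. Their regime $(0,1)$ is $\varepsilon=1$ with $\lambda\to\infty$.

We write $x_{s,t}=x_t-x_s$, and $[x]_\gamma$ for the Hölder seminorm. The Itô lift of $X$ is $\mathbf X=(X,\mathbb X)$, with $\mathbb X_{s,t}=\int_s^tX_{s,u}\otimes dX_u$. On $[0,T]$ we use the rough path distance
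$$d_\gamma(\mathbf X,\mathbf X')=[X-X']_\gamma+\sup_{s<t}\frac{|\mathbb X_{s,t}-\mathbb X'_{s,t}|}{|t-s|^{2\gamma}}.$$

Under $\mu$, the gradient $\nabla h(0)$ has law $\mathcal N(0,\bar v_N\mathrm{Id})$, where
$$\bar v_N=\tfrac12\sum_{0<|k|\le N}|2\pi k|^2\Pi_k=\frac{\log N}{4\pi\kappa}+O(1).$$
Since $\operatorname{tr}\Sigma(p)=1+(1+|p|^2)^{-1}$, we get $\int\Sigma\,d\mu=\delta_N\mathrm{Id}$, with
$$\delta_N=\frac12+\frac12\int_0^\infty\frac{e^{-u}\,du}{1+2\bar v_Nu}=\frac12+\pi\kappa\,\frac{\log\log N}{\log N}+O\Big(\frac1{\log N}\Big). \tag{2}$$

### 1.2 Previous results

The number $\delta_N$ is the annealed diffusivity of the physics literature [NB], which describes an infinitely fast membrane.

For **fixed** $N$, Duncan [D] and Duncan, Elliott, Pavliotis and Stuart [DEPS] obtained the path limits in the regimes $(0,1)$, $(1,1)$, $(1,2)$ and for a frozen surface. They also studied other exponents and argued that no further limits arise. According to [DKP, §2], the limit for $\alpha=1$, $2<\beta\le3$ remained open.

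Djurdjevac, Kremp and Perkowski [DKP] lifted the regimes $(0,1)$, $(1,1)$ and $(1,2)$ to rough paths, again for fixed $N$. The frozen case follows from [DOP]. We use the following result of theirs, and only in Theorem 2.

> **[DKP, §4].** Let $\lambda=1$ and fix $N$. Start $(Y\bmod\mathbb Z^2,h)$ from its unique invariant law, whose $h$-marginal is $\mu$. For $\gamma\in(1/3,1/2)$, as $\varepsilon\to0$, the Itô and Stratonovich lifts of $X^\varepsilon$ converge in law for $d_\gamma$. The limits are the corresponding lifts of a Brownian motion with covariance $2\mathsf D_N$, with $(t-s)\mathsf A_N$, respectively $(t-s)\tilde{\mathsf A}_N$, added to the second level. The three matrices are constant.

They expect that $\tilde{\mathsf A}_N\ne0$. They also point out that without the cutoff the surface is not Lipschitz, so the diffusion cannot be defined classically. I know of no earlier limit theorem for (1) as $N\to\infty$ at finite $\lambda$, and of no estimate uniform in $N$.

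### 1.3 New results

Let $\tilde B$ be a standard planar Brownian motion. Put
$$\ell=1+\log N,\qquad \varrho=\frac{\lambda^{-1/2}+\lambda^{-3}}{\ell}.$$

**Theorem 1.** There is $\varrho_0=\varrho_0(\kappa,\sigma)>0$ with the following property. For $T>0$, $p\ge1$ and $\gamma_0\in(1/3,1/2)$ there is $C$ such that, for all $N\geq1$, $\lambda>0$ and $\varepsilon\in(0,1]$ with $\varrho\le\varrho_0$,
$$\big\|d_{\gamma_0}(\mathbf X^\varepsilon,\mathbf M^\varepsilon)\big\|_{L^p}+\Big\|\sup_{t\le T}\big|\langle M^\varepsilon\rangle_t-2\delta_Nt\,\mathrm{Id}\big|\Big\|_{L^p}\le C\varrho. \tag{3}$$
Along any sequence of parameters with $\varrho\to0$ and $\delta_N\to\delta$, the Itô and Stratonovich lifts of $X^\varepsilon$ converge in law for $d_{\gamma_0}$ to those of $\sqrt{2\delta}\,\tilde B$, with no correction. The conditional laws given $Y_0$ and the whole membrane path converge in probability to the same limits.

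Four special cases are worth stating.

* **Removal of the cutoff.** For $\varepsilon=1$ and any fixed $\lambda$, the process $Y-Y_0$ converges to $\tilde B$ as $N\to\infty$.
* **The open regime.** For fixed $N$, $\alpha=1$ and every $\beta>2$, the limit is $\sqrt{2\delta_N}\,\tilde B$.
* **Joint limits.** In the regimes $(0,1)$ and $(1,\beta)$ with $\beta\ge2$, the limit is $\tilde B$ whenever $N\to\infty$, at any speed.
* **Slow membranes.** For $\alpha=1$ and $\beta<2$, the limit is $\tilde B$ if $\varepsilon^{3(2-\beta)}\log N\to\infty$. I do not claim that this growth condition is optimal.

**Theorem 2 (critical regime).** In the setting of the quoted result of [DKP], the following hold.

1. For every $N$ we have $\tilde{\mathsf A}_N=0$, although $(Y\bmod\mathbb Z^2,h)$ is not reversible.
2. The convergence as $\varepsilon\to0$ is uniform over $N\in\mathbb N$, in the bounded Lipschitz metric on laws.
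3. We have $\mathsf D_N=\delta_N^*\mathrm{Id}$ and $\mathsf A_N=a_N\mathrm{Id}$, where
$$\delta_N^*=\frac12+\pi\kappa\,\frac{\log\log N}{\log N}+O\Big(\frac1{\log N}\Big),\qquad a_N=O\Big(\frac1{\log N}\Big).$$

**Theorem 3 (first correction).** Fix $\lambda$, and take $\varepsilon=1$ and $Y_0=0$. Let $\tilde h$ be the stationary membrane without cutoff, independent of $\tilde B$. Let $\tilde h^{\le j}$ be its projection to $|k|\le2^j$. The processes
$$U^j_t=\frac{\pi\kappa}2\int_0^t\Big(2\nabla^2\tilde h_s^{\le j}\,\nabla\tilde h_s^{\le j}-3\Delta\tilde h_s^{\le j}\,\nabla\tilde h_s^{\le j}\Big)(\tilde B_s)\,ds$$
converge in $L^2(\Omega;C[0,1])$ to a nonzero process $U$. As $N\to\infty$,
$$(Y,(\log N)A)\Rightarrow(\tilde B,U)\quad\text{in }C([0,1];\mathbb R^4).$$
In particular, the order $1/\log N$ in (3) is optimal.

### 1.4 Outline

The drift $F$ is typically of size $N$ up to logarithms, the ellipticity degenerates, and the invariant law of $\omega$ is not explicit. What helps is that a mode $k$ relaxes in time $|k|^{-3}$, whereas the particle needs time $|k|^{-2}$ to cross one wavelength.

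We therefore use a separate corrector for each dyadic scale (§2). One corrector step leaves an error of order one per scale. A second step and a reflection symmetry make these errors summable, and a pathwise bootstrap closes the estimate on unit time intervals (§3). That estimate then yields mixing uniformly in $N$ (§4), which controls arbitrarily long times (§5). The corrector method itself is classical [KLO].

Constants $C,c>0$ may depend on $\kappa,\sigma,T$ and the exponents in use. Unless stated otherwise, they do not depend on $N$, $\lambda$, $\varepsilon$, the scale index or the starting point.

## 2. Gaussian calculus, scale by scale

For $j\ge0$ let $h^j$ be the projection of $h$ to $2^{j-1}<|k|\le2^j$. Define $h^{\le j}$, $h^{<j}$ and $h^{>j}$ accordingly. Put
$$\|h\|_*=\max_j\frac{\|\nabla h^j\|_\infty}{j+1},\qquad V(h)=1+\|h\|_*.$$
Both are translation invariant.

Let $S_\tau=e^{-\tau\Gamma}$, and let $\xi_\tau$ be centred Gaussian with covariance $\Pi(1-S_{2\tau})$. Define
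$$P_\tau G(h)=\mathbb E\,G(S_\tau h+\xi_\tau),$$
and let $\mathcal L$ be the generator of $P_\tau$. The membrane has semigroup $P_{\lambda t}$.

**Lemma 4.** For $f\in H_N$,
$$\|\nabla f^{\le j}\|_\infty\le(j+1)^2\|f\|_*,\qquad \|\partial_af^{\le j}\|_*\le C2^j\|f\|_*, \tag{4}$$
$$\|S_\tau f^j\|_*\le Ce^{-c\tau8^j}\|f\|_*,\qquad \|(S_\tau-1)f^{\le j}\|_*\le C\min(1,\tau8^j)\|f\|_*. \tag{5}$$
All moments of $V$ under $\mu$, and of $V(\xi_\tau)$, are uniformly bounded. For deterministic $h_0$ and $p\ge1$,
$$\mathbb EV(h_t)^p\le C_p\big(1+e^{-c\lambda t}V(h_0)^p\big), \tag{6}$$
$$\big\|\,\|h_t^{\le j}-h_s^{\le j}\|_*\big\|_{L^p}\le C_pV(h_0)(\lambda8^j|t-s|)^{1/2}. \tag{7}$$

*Proof.* The bounds (4) follow from the definition and Bernstein's inequality.

Let $\chi$ be smooth, supported in $\{1/4<|x|<2\}$, and equal to $1$ on $\{1/2\le|x|\le1\}$. By Poisson summation, a multiplier $m$ acts on block $j$ by convolution with a kernel whose $L^1$ norm is at most $C\|\chi\,m(2^j\cdot)\|_{C^4}$. On the support of $\chi$, the function $8^{-j}\Gamma_{2^jx}$ is bounded below, and it is bounded together with its derivatives, uniformly in $j$. This gives (5).

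Let $\xi$ be a stationary centred Gaussian field whose Fourier variances are at most $a^2\Pi_k$. Then $\mathbb E|\nabla\xi^j(x)|^2\le Ca^2$. By Bernstein's inequality, $\|\nabla\xi^j\|_\infty$ is at most twice the maximum over a grid of $C4^j$ points. Hence
$$\mathbb P(\|\xi\|_*>au)\le\sum_jC4^je^{-c(j+1)^2u^2},$$
so $\|\xi\|_*$ has $L^p$ norm at most $C_pa$. This proves the moment bounds. Together with (5) it gives (6). For (7), use also $1-e^{-2\tau\Gamma_k}\le C\tau8^j$ for $|k|\le2^j$. ∎

**Size of a functional.** For a smooth function $G$ on $H_N$, possibly tensor valued, write $G=O_j(a)$ if $G$ depends only on $h^{\le j}$ and, for every $n\ge0$,
$$|d^nG(h)[f_1,\dots,f_n]|\le C_n\,a\,\big((j+1)V(h)\big)^{C_n}\prod_{i=1}^n\|f_i\|_*.$$
Define
$$D_aG(h)=dG(h)[\partial_ah]=\partial_{y_a}G(\tau_yh)\big|_{y=0},$$
$$E_jG(h)=\int G(h^{\le j}+f^{>j})\,\mu(df),\qquad \Delta_j=E_j-E_{j-1},$$
where $E_{-1}G=\int G\,d\mu$.

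A product of an $O_j(a)$ and an $O_j(a')$ is $O_j(aa')$. If $G=O_j(a)$, Lemma 4 gives $DG=O_j(2^ja)$ and $E_iG=O_j(a)$.

**Lemma 5 (correctors).** Suppose $G=O_j(a)$ and $E_{j-1}G=0$. Then $P_\tau G=O_j(ae^{-c\tau8^j})$. Consequently $u=\int_0^\infty P_\tau G\,d\tau$ satisfies
$$-\mathcal Lu=G,\qquad u=O_j(8^{-j}a).$$

*Proof.* Let $f\sim\mu$ be independent of $\xi_\tau$, and put
$$z_x=S_\tau\big(h^{<j}+xh^j+(1-x)f^j\big)+\xi_\tau,\qquad x\in[0,1].$$
Block $j$ of $z_0$ has its equilibrium law and is independent of the lower blocks. So $\mathbb EG(z_0)=0$, and
$$P_\tau G(h)=\mathbb E\int_0^1dG(z_x)[S_\tau(h^j-f^j)]\,dx.$$
After any number of differentiations in $h$, each term still has an argument that is $S_\tau$ applied to an element of block $j$. Now apply Lemma 4. ∎

Let $\mathcal N$ denote a standard Gaussian vector in $\mathbb R^2$. Put
$$\Phi_v(p)=\mathbb E\Phi(p+\sqrt v\mathcal N),\qquad \Sigma_v(p)=\mathbb E\Sigma(p+\sqrt v\mathcal N).$$
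Under $\mu$, the vector $\nabla f^{>j}(0)$ has a scalar covariance $v_j\mathrm{Id}$. It is independent of $\nabla^2f^{>j}(0)$, because the two involve the sine and the cosine coefficients respectively. Thus
$$E_jF=\Phi_{v_j}(\nabla h^{\le j}(0))[\nabla^2h^{\le j}(0)],\qquad E_j\Sigma=\Sigma_{v_j}(\nabla h^{\le j}(0)). \tag{8}$$
In particular $E_{-1}F=0$ and $E_{-1}\Sigma=\delta_N\mathrm{Id}$.

**Lemma 6.** We have
$$\Phi_{v_j}(\nabla h^{\le j}(0))=O_j(1/\ell),\qquad E_jF=O_j(2^j/\ell),\qquad E_j\Sigma-\delta_N\mathrm{Id}=O_j(1/\ell).$$
Moreover, for all $v\ge0$,
$$\Sigma_v(p)\ge c(1+|p|^2)^{-1}\mathrm{Id}. \tag{9}$$

*Proof.* The functions $\Phi$ and $\Sigma$ are bounded together with all their derivatives, and $|\Phi(p)|\le C/|p|$. For $v\ge1$ we put derivatives on the Gaussian kernel and use $\sup_p\mathbb E|p+\sqrt{2v}\mathcal N|^{-1}\le Cv^{-1/2}$. This gives, for all $v\ge0$,
$$\|\nabla^n\Phi_v\|_\infty\le C_n(1+v)^{-(n+1)/2},\qquad\|\nabla^n\Sigma_v\|_\infty\le C_n(1+v)^{-n/2}. \tag{10}$$

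By parity, $\Phi_v(0)=0$ and $\nabla\Sigma_v(0)=0$. So $\Phi_v$, $\Sigma_v-\Sigma_v(0)$ and all their derivatives are bounded by $C_n(1+|p|^2)/(1+v)$.

Since $\bar v_N-v_j\le C(j+1)$ and $1+\bar v_N\asymp\ell$, we have $(1+v_j)^{-1}\le C(j+1)/\ell$. Integrating the second identity in (8) against $\mu$ gives $|\delta_N\mathrm{Id}-\Sigma_{v_j}(0)|\le C(j+1)^2/\ell$. The three size bounds now follow from (4) and (8).

For (9), let $e$ be a unit vector and $z=p+\sqrt v\mathcal N$. Then
$$e\cdot\Sigma(z)e=\frac{1+(z\cdot e^\perp)^2}{1+|z|^2}.$$
If $v\le1+|p|^2$, this is at least $c/(1+|p|^2)$ on $\{|\mathcal N|\le1\}$. If $v>1+|p|^2$, it is at least $1/17$ on $\{\mathcal N\cdot e^\perp\ge2,\ |\mathcal N|\le3\}$. ∎

Write $\mathcal Ku=F\cdot Du+\Sigma:D^2u$. The corrector of the drift at scale $j$, and its remainder, are
$$u_j=\int_0^\infty P_\tau\Delta_jF\,d\tau=O_j(4^{-j}/\ell),\qquad R_j=\mathcal Ku_j.$$
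For $l\ge j$,
$$E_lR_j=E_lF\cdot Du_j+E_l\Sigma:D^2u_j=O_l(2^{l-j}/\ell). \tag{11}$$
At $l=j$ this bound does not decay in $j$. The next lemma supplies the missing cancellation.

**Lemma 7.** For $0\le i\le j$,
$$|E_iR_j(h)|\le C2^{i-j}\ell^{-1}\big((j+1)V(h)\big)^C.$$

*Proof.* By (11) we may assume $i<j$. Let $Jh(x)=-h(-x)$. This map preserves $\mu$ and $V$, and composition with $J$ commutes with $E_l$ and $P_\tau$. Also
$$F\circ J=-F,\qquad\Sigma\circ J=\Sigma,\qquad\tau_yJ=J\tau_{-y}.$$
So $u_j$ and $D^2u_j$ are odd under $J$, and $Du_j$ is even. Hence $G=E_jR_j$ is odd, and
$$2E_iR_j(h)=\int\big[G(h^{\le i}+f^{>i})-G(Jh^{\le i}+f^{>i})\big]\,\mu(df).$$
The difference $h^{\le i}-Jh^{\le i}$ is an even function of $x$, of norm at most $2\|h\|_*$. It therefore suffices to show that
$$\partial_eG=O_j(2^{i-j}/\ell)$$
for every even $e=e^{\le i}$ with $\|e\|_*\le1$. Here $\partial_eG=dG[e]$.

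Since $\nabla e(0)=0$, formula (8) gives
$$\partial_eE_j\Sigma=0,\qquad\partial_eE_jF=O_j(2^i/\ell),\qquad\partial_e\Delta_jF=\Psi[\nabla^2e(0)],$$
where $\Psi=\Delta_j\big(\Phi(\nabla h(0))\big)=O_j(1/\ell)$. The function $S_\tau e$ is also even. Lemma 5 applied to $\Psi$ then gives
$$\partial_eu_j=\int_0^\infty(P_\tau\Psi)[\nabla^2S_\tau e(0)]\,d\tau=O_j(2^i8^{-j}/\ell).$$

Next, $\partial_eD_a=D_a\partial_e+\partial_{\partial_ae}$ and $\|\partial_ae\|_*\le C2^i$. Using this twice,
$$\partial_eDu_j=O_j(2^i4^{-j}/\ell),\qquad\partial_eD^2u_j=O_j(2^{i-j}/\ell).$$
The product rule in (11), with $l=j$, finishes the proof. ∎

## 3. Estimates on a unit time interval

In §§3–4 the starting point $(Y_0,h_0)$ is deterministic. Fix $\gamma\in[0.49,1/2)$ and put $\theta=1.1\gamma$. Then $1/2<\theta<2\gamma<1$ and $\gamma+\theta>1$. We assume
$$r:=\frac{\lambda^{-1/2}+\lambda^{-2}}{\ell}\le1.$$
Put $b=(1+\sqrt\lambda)/\lambda$, so that $b/\ell\le2r$.

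Let $\mathcal I(G)_t=\int_0^tG(\omega_s)\,ds$, and define
$$A^j=\mathcal I(\Delta_jF),\qquad Q^j=\mathcal I(\Delta_j\Sigma),\qquad Q=\sum_jQ^j.$$
Then $A=\sum_jA^j$ and $\langle M\rangle_t=2\delta_Nt\,\mathrm{Id}+2Q_t$. These sums are finite. We write $A^{>j}$ and $Q^{>j}$ for their tails.

**Proposition 8.** For every $p\ge1$ there is $C$ such that, on $[0,1]$ and with $V=V(h_0)$,
$$\|[A]_\gamma\|_{L^p}+\|[Q]_\gamma\|_{L^p}\le CrV^C,\qquad\|[A]_\theta\|_{L^p}\le CV^C, \tag{12}$$
$$\|[A^j]_\gamma\|_{L^p}\le Cr2^{-j/3}V^C, \tag{13}$$
$$\|Q_s^{>j}\|_{L^p}\le C((j+1)V)^C\big(2^{-3j/2}s^\gamma+2^{-5j/6}s^{2\gamma}\big). \tag{14}$$

*Proof.* For $I=[s,t]\subset[0,1]$, the quantity to be bootstrapped is
$$K(I)=\max_j2^{j/3}[A^j]_{\theta;I}.$$
For a random quantity $X(I)$ and a deterministic $a(I)$, write $X\prec_ja$ if, almost surely,
$$X(I)\le Z\,(1+K(I))^q\,a(I)\quad\text{for all }I.$$
Here $q$ is an absolute constant, and $Z$ is a random variable with $\|Z\|_{L^p}\le C_p((j+1)V)^{C_p}$ for every $p$.

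By the definition of $K$, we have $[A^{>j}]_\theta\prec_02^{-j/3}$. Since $\Sigma\le\mathrm{Id}$, we also have $[Y]_\gamma\prec_01$.

We use three elementary bounds. The first is Young's inequality:
$$\Big|\int_s^tg\,dx\Big|\le\big(\sup_I|g|+C[g]_{\gamma;I}|I|^\gamma\big)[x]_{\theta;I}|I|^\theta. \tag{15}$$
Second, if $|G(h)|\le Ca((j+1)V(h))^C$, then Hölder's inequality in time and (6) give
$$|\mathcal I(G)_{s,t}|\prec_ja|I|^{2\gamma}. \tag{16}$$
Third, a weighted geometric mean gives
$$\min\big(|I|^{2\gamma},2^{-3j/2}|I|^\gamma\big)\le2^{-27j/20}|I|^\theta. \tag{17}$$

**Step 1: regularity along the path.** Put $w_j=(1+\sqrt\lambda)2^{3j/2}$. We claim that, for $g=O_j(a)$,
$$\sup_{t\le1,\,y}|g(\tau_yh_t)|\prec_jaw_j^{1/3},\qquad[g(\omega)]_\gamma\prec_jaw_j. \tag{18}$$
Consider the $C(\mathbb T^2)$-valued process $\Xi_t(y)=g(\tau_yh_t)$. By (6) and (7), its increments have $L^p$ norm at most
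$$Ca((j+1)V)^C\min(1,w_j|t-s|^{1/2}).$$
Kolmogorov's criterion gives $[\Xi]_\gamma\prec_jaw_j$. Bounding the minimum by $w_j^{1/3}|t-s|^{1/6}$ instead gives the first claim. For the second claim, use
$$|g(\omega_t)-g(\omega_s)|\le\|\Xi_t-\Xi_s\|_\infty+\sup_y|Dg(\tau_yh_s)|\,|Y_{s,t}|,$$
the first claim applied to $Dg$, and $2^jw_j^{1/3}\le w_j$.

**Step 2: one corrector.** Let $G=O_j(a)$ with $E_{j-1}G=0$, and let $u$ be its corrector from Lemma 5. Itô's formula gives
$$\lambda\,\mathcal I(G)_{s,t}=-u(\omega)_{s,t}+m_{s,t}+\mathcal I(\mathcal Ku)_{s,t}. \tag{19}$$
Here $m$ is a martingale. Componentwise, its bracket has density
$$2Du\cdot\Sigma Du+2\lambda\int|du(\omega_t)[\Gamma^{1/2}f]|^2\mu(df).$$
The operator $\Gamma$ is diagonal in the Fourier basis, and $u$ depends only on $h^{\le j}$. So the integral is at most $C8^j\int|du(\omega_t)[f]|^2\mu(df)$. The Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's criterion and (18) give
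$$[u(\omega)]_\gamma+[m]_\gamma\prec_ja8^{-j}w_j=a(1+\sqrt\lambda)2^{-3j/2}. \tag{20}$$

Next, write
$$\mathcal I(\mathcal Ku)=\mathcal I(E_jF\cdot Du+\Sigma:D^2u)+\int Du(\omega)\cdot dA^{>j}.$$
By (16), the increments of the first term are $\prec_ja2^{-j}|I|^{2\gamma}$. By (15) and (18), those of the second are
$$\prec_ja4^{-j}\big(w_j^{1/3}+w_j|I|^\gamma\big)2^{-j/3}|I|^\theta.$$
Inserting these bounds in (19),
$$|\mathcal I(G)_{s,t}|\prec_jab\big(2^{-3j/2}|I|^\gamma+2^{-5j/6}|I|^{2\gamma}\big). \tag{21}$$
Combining this with (16) and (17),
$$[\mathcal I(G)]_\theta\prec_ja(1+b)2^{-5j/6}. \tag{22}$$
For $G=\Delta_j\Sigma$ we may take $a=1/\ell$. This yields
$$|Q^j_{s,t}|\prec_jr\big(2^{-3j/2}|I|^\gamma+2^{-5j/6}|I|^{2\gamma}\big),\qquad[Q^{>j}]_\theta\prec_j2^{-5j/6}. \tag{23}$$

**Step 3: the drift remainder.** Let $i=\lfloor j/2\rfloor$, and split
$$R_j=E_iR_j+\sum_{i<l\le3j}\Delta_lR_j+(R_j-E_{3j}R_j).$$

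*Low scales.* Lemma 7 and (16) give $[\mathcal I(E_iR_j)]_\theta\prec_j2^{-j/2}/\ell$.

*Middle scales.* For $i<l\le3j$, the numbers $l+1$ and $j+1$ are comparable. So (11) gives $\Delta_lR_j=O_l(\max(1,2^{l-j})/\ell)$. In this range
$$\max(1,2^{l-j})\,2^{-5l/6}\le2^{-5j/12}.$$
By (22), the middle terms together contribute $\prec_j(1+b)2^{-5j/12}/\ell$.

*High scales.* We have
$$\mathcal I(R_j-E_{3j}R_j)=\int Du_j(\omega)\cdot dA^{>3j}+\int D^2u_j(\omega):dQ^{>3j}.$$
By (15), (18) and (23), the $\theta$-seminorm of this path is
$$\prec_j\ell^{-1}w_j\big(2^{-j}2^{-j}+2^{-5j/2}\big)\le2\ell^{-1}(1+\sqrt\lambda)2^{-j/2}.$$

Since $(1+b+\sqrt\lambda)/(\lambda\ell)\le3r$, the three bounds give $\lambda^{-1}[\mathcal I(R_j)]_\theta\prec_jr2^{-5j/12}$. Now apply (19) and (20) to $G=\Delta_jF$, with $a=2^j/\ell$:
$$|A^j_{s,t}|\prec_jr\big(2^{-j/2}|I|^\gamma+2^{-5j/12}|I|^\theta\big). \tag{24}$$
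By (16) we also have $|A^j_{s,t}|\prec_j2^j|I|^{2\gamma}$. So (17) gives
$$[A^j]_{\theta;I}\prec_j\min\big(2^{-7j/20},\,2^j|I|^{2\gamma-\theta}\big). \tag{25}$$

**Step 4: closing the bootstrap.** Note that $7/20-1/3=1/60>1/100$. We can therefore sum the random constants in (25) over $j$ with geometric weights. This gives a single $Z\ge1$, with $\|Z\|_{L^p}\le C_pV^{C_p}$ for all $p$, such that for all $I$
$$K(I)\le Z(1+K(I))^q\sup_j\min\big(2^{-j/100},4^j|I|^{2\gamma-\theta}\big)\le Z(1+K(I))^q|I|^c.$$

Suppose $|I|\le L:=(2^{q+1}Z)^{-1/c}$. Then $K(I)\le1$ implies $K(I)\le1/2$. The function $t\mapsto K([s,t])$ is continuous and vanishes at $t=s$, because only finitely many $A^j$ are nonzero and each is $C^1$. Hence $K(I)\le1/2$ whenever $|I|\le L$.

Subdividing $[0,1]$ gives $K([0,1])\le1+L^{-1}$. So $\|K([0,1])\|_{L^p}\le C_pV^{C_p}$ for every $p$. By Hölder's inequality, each $\prec_j$ bound above is now an $L^p$ bound with a factor $C((j+1)V)^C$. The proposition follows from (23), (24) and (25) by summing over scales. ∎

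## 4. Mixing, uniformly in the cutoff

Let $\mathcal P_t$ be the semigroup of $z_t=(Y_t\bmod\mathbb Z^2,h_t)$. Total variation distance is normalized to be at most $1$. In this section we use Proposition 8 with $\gamma=0.49$ and $\theta=0.539$.

Let $\mathcal H$ be the $\sigma$-field generated by the whole membrane path. Conditionally on $\mathcal H$, the process $M$ is still a martingale with the same bracket.

The first lemma uses the classical device of completing a martingale to a prescribed variance (see, for example, [B]).

**Lemma 9.** Let $\mathsf C$ be an $\mathcal H$-measurable positive semidefinite matrix, and let $s,\eta>0$. On an extension of the probability space there are a standard Gaussian vector $\mathcal N$ and a vector $\mathsf G$ such that:

* given $\mathcal H$, the vector $\mathsf G$ is centred Gaussian with covariance $\mathsf C+\eta\mathrm{Id}$;
* on $\{\|\langle M\rangle_s-\mathsf C\|_{\rm op}\le\eta\}$ we have $|Y_s-Y_0-\mathsf G|\le|A_s|+\sqrt{2\eta}\,|\mathcal N|$.

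*Proof.* Let $\mathsf C'=\mathsf C+\eta\mathrm{Id}$ and $\nu=s\wedge\inf\{t:\langle M\rangle_t\not\le\mathsf C'\}$. With $\mathcal N$ independent of everything else, put
$$\mathsf G=M_\nu+(\mathsf C'-\langle M\rangle_\nu)^{1/2}\mathcal N.$$
Optional stopping for $\exp(ix\cdot M+\frac12x\cdot\langle M\rangle x)$ gives $\mathbb E[e^{ix\cdot\mathsf G}\mid\mathcal H]=e^{-x\cdot\mathsf C'x/2}$. The bracket is increasing in the matrix order. So on the stated event $\nu=s$ and $0\le\mathsf C'-\langle M\rangle_s\le2\eta\mathrm{Id}$. ∎

The next proof derives regularity from closeness to a Gaussian at every scale, in the spirit of Avellaneda and Lin [AL].

**Lemma 10.** For every $R$ there is $r_0\in(0,1]$ such that, if $r\le r_0$ and $V(h)\le R$, then
$$\|\mathcal P_2((y,h),\cdot)-\mathcal P_2((y',h),\cdot)\|_{\rm TV}\le1/4\qquad\text{for all }y,y'.$$

*Proof.* **Step 1: one scale.** Here we need only $r\le1$. Let $\psi$ be Lipschitz with $|\psi|\le1$. For a small $\zeta>0$, define
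$$\mathsf m(s,t)=\sup\big\{|\mathcal P_t\psi(y,h)-\mathcal P_t\psi(y',h)|:\ |y-y'|\le s^{0.51},\ V(h)\le s^{-\zeta}\big\}.$$
We claim that, for $s\in(0,1]$ and $t\ge0$,
$$\mathsf m(s,s+t)\le2\,\mathsf m(s^{1.01},t)+Cs^c, \tag{26}$$
with constants independent of $\psi$.

Take $y,y',h$ as in the supremum, and let $j=\lfloor\frac25\log_2(1/s)\rfloor$. Choose $\zeta$ so small that each of the finitely many factors $((j+1)V(h))^C$ below is at most $Cs^{-0.005}$. Put
$$\mathsf C=2\int_0^s(E_j\Sigma)(\tau_yh_u)\,du.$$

Start the particle at $x\in\{y,y'\}$. Then
$$\langle M\rangle_s-\mathsf C=2Q_s^{>j}+2\int_0^s\big[(E_j\Sigma)(\tau_{Y_u}h_u)-(E_j\Sigma)(\tau_yh_u)\big]du.$$
We have $DE_j\Sigma=O_j(2^j)$. By (12), $\|Y_u-y\|_{L^2}\le CV(h)^Cs^{1/2}$ for $u\le s$. Together with (14), this gives
$$\mathbb E|\langle M\rangle_s-\mathsf C|\le Cs^{-0.005}\big(s^{1.09}+s^{1.31}+s^{1.1}\big)\le Cs^{1.08}.$$
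Also $\mathbb E|A_s|\le Cs^{0.53}$ by (12). Lemma 9 with $\eta=s^{1.05}$ and Markov's inequality now give
$$\mathbb P(|Y_s-x-\mathsf G|>s^{0.52})\le Cs^c.$$
By (6), $\mathbb P(V(h_s)>s^{-1.01\zeta})\le Cs^{0.01\zeta}$. Since $s^{0.52}\le(s^{1.01})^{0.51}$, the Markov property yields
$$\big|\mathcal P_{s+t}\psi(x,h)-\mathbb E\,\mathcal P_t\psi(x+\mathsf G,h_s)\big|\le\mathsf m(s^{1.01},t)+Cs^c. \tag{27}$$

The conditional law of $\mathsf G$ given $\mathcal H$ is the same for both choices of $x$. So the two conditional laws of $x+\mathsf G$ are at total variation distance at most $|y-y'|\,\|\mathsf C^{-1}\|_{\rm op}^{1/2}$. By (4), (9) and Jensen's inequality,
$$\|\mathsf C^{-1}\|_{\rm op}\le C(j+1)^4s^{-2}\int_0^sV(h_u)^2du.$$
The expected distance is therefore at most $Cs^{0.51-0.5-0.005}$. With (27), this proves (26).

**Step 2: iteration.** For small $s_0$ put $s_{n+1}=s_n^{1.01}$ and $t_n=\sum_{k\ge n}s_k$, so that $t_n\le2s_n\le1$. By (26),
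$$\mathsf m(s_0,t_0)\le2^n\mathsf m(s_n,t_n)+C\sum_{k\ge0}2^ks_k^c.$$
Running both particles on the same membrane and using (12), we get $\mathsf m(s_n,t_n)\le C\operatorname{Lip}(\psi)s_n^{0.49}$. So the first term tends to $0$ as $n\to\infty$. The second term does not depend on $\psi$, and it tends to $0$ with $s_0$.

Lipschitz test functions bounded by $1$ determine total variation, and total variation decreases in time. Hence, for all sufficiently small $s_0$,
$$\|\mathcal P_1((y,h),\cdot)-\mathcal P_1((y',h),\cdot)\|_{\rm TV}\le0.01\quad\text{if }|y-y'|\le s_0^{0.51},\ V(h)\le s_0^{-\zeta}. \tag{28}$$

**Step 3: arbitrary points.** Using (6), fix such an $s_0$ with $\mathbb P(V(h_1)>s_0^{-\zeta})\le0.01$ whenever $V(h)\le R$.

Apply Lemma 9 with $s=1$, $\mathsf C=2\delta_N\mathrm{Id}$ and $\eta=\sqrt r$. By (12), if $r_0$ is small enough,
$$\mathbb P(|Y_1-y-\mathsf G|>s_0^{0.51})\le0.01.$$
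Now $\mathsf G$ is independent of $\mathcal H$ and has covariance at least $\mathrm{Id}$. So the distance of $y+\mathsf G\bmod\mathbb Z^2$ from the uniform law is at most $\sum_{k\ne0}e^{-2\pi^2|k|^2}<0.01$. With (28), this gives, for $|\psi|\le1$,
$$\Big|\mathcal P_2\psi(y,h)-\mathbb E\int_{\mathbb T^2}\mathcal P_1\psi(x,h_1)\,dx\Big|\le0.08.$$
The subtracted term does not depend on $y$, which proves the lemma. ∎

Put $\Lambda=\max(1,1/\lambda)$. Then $r\le\Lambda r\le2\varrho$.

**Proposition 11.** There is $r_0=r_0(\kappa,\sigma)\in(0,1]$ such that the following holds for $r\le r_0$. If $m\ge1$ and $|\psi|\le V^m$, then for all $z=(y,h)$ and $z'=(y',h')$,
$$|\mathcal P_t\psi(z)-\mathcal P_t\psi(z')|\le C_me^{-c_mt/\Lambda}\big(V(h)^m+V(h')^m\big).$$

*Proof.* We use the weighted distance argument of Hairer and Mattingly [HM]. Write $\mathsf V=V(h)^m+V(h')^m$, and let $\tau\ge1$.

At time $\tau/\lambda$ the two membranes are Gaussian with equal covariances. Since $|\hat h_k|\le C\|h\|_*$, their total variation distance is at most
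$$\Big(\sum_k\frac{e^{-2\tau\Gamma_k}|\hat h_k-\hat h'_k|^2}{\Pi_k(1-e^{-2\tau\Gamma_k})}\Big)^{1/2}\le Ce^{-c\tau}\mathsf V.$$
By (6) with $p=1$, there is $R=R(\kappa,\sigma)$ such that $\mathbb P(V(h_{\tau/\lambda})>R)\le1/8+Ce^{-c\tau}\mathsf V$. Take $r_0$ from Lemma 10 for this $R$.

Couple the membranes maximally at time $\tau/\lambda$, and then apply Lemma 10. For $t_*=\tau/\lambda+2$ this gives
$$\|\mathcal P_{t_*}(z,\cdot)-\mathcal P_{t_*}(z',\cdot)\|_{\rm TV}\le3/8+Ce^{-c\tau}\mathsf V.$$

Let $\mathsf d(z,z')=1_{z\ne z'}(1+\eta\mathsf V)$. Under a maximal coupling at time $t_*$, (6) gives
$$\mathbb E\,\mathsf d(z_{t_*},z'_{t_*})\le3/8+2\eta C_m+(C+\eta C_m)e^{-c\tau}\mathsf V.$$
Choose $\eta=1/(16C_m)$, and then $\tau$ large, depending on $m$. The right side is then at most $\mathsf d(z,z')/2$. So $\mathcal P_{t_*}$ halves Lipschitz constants with respect to $\mathsf d$.

By (6), every $\mathcal P_u\psi$ has $\mathsf d$-Lipschitz constant at most $C'_m$. Iterating, and using $t_*\le(\tau+2)\Lambda$, proves the claim. ∎

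## 5. Proof of Theorem 1

Take $\varrho_0=r_0/2$, with $r_0$ from Proposition 11. Choose $\gamma\in[0.49,1/2)$ with $\gamma>\gamma_0$. We may assume $p\ge2$.

**The drift over long times.** Let $a(z)=\mathbb E_zA_1$. By (12), $|a|\le CrV^m$ for some $m$. The process $(-Y,Jh)$ solves the same system as $(Y,h)$, so
$$\mathcal P_na(-y,Jh)=-\mathcal P_na(y,h).$$
Proposition 11, applied to these two starting points, gives $|\mathcal P_na|\le Cre^{-cn/\Lambda}V^m$. Therefore $\chi=\sum_{n\ge0}\mathcal P_na$ satisfies
$$|\chi|\le C\varrho V^m,\qquad\chi-\mathcal P_1\chi=a.$$

From now on $h_0\sim\mu$, so all moments of $V(h_t)$ are bounded. Put $\chi_n=\chi(z_n)$. The variables
$$\zeta_n=A_{n,n+1}+\chi_{n+1}-\chi_n$$
are martingale differences. In every $L^p$, the norms of $\zeta_n$, $\chi_n$ and $A_{n,n+1}$ are at most $C\varrho$. Burkholder's inequality gives $\|A_n\|_{L^p}\le C\varrho\sqrt n$.

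Let $\mathbb A_{s,t}=\int_s^tA_{s,u}\otimes dA_u$. For $t-s\le1$, the bounds (12), (15) and the Markov property give
$$\|A_{s,t}\|_{L^p}\le C\varrho|t-s|^\gamma,\qquad\|\mathbb A_{s,t}\|_{L^p}\le C\varrho|t-s|^{\gamma+\theta}.$$
Summation by parts yields
$$\mathbb A_{0,n}=\sum_{k<n}\big(\mathbb A_{k,k+1}+A_{k,k+1}\otimes\chi_{k+1}\big)+\sum_{k<n}A_k\otimes\zeta_k-A_n\otimes\chi_n.$$
The second sum is a martingale. By the inequalities of Hölder and Burkholder, each of the three terms has $L^p$ norm at most $C\varrho n$.

Put $\phi(t)=\max(t^\gamma,t^{1/2})$. Chen's relation and the Markov property extend these bounds to all $0\le s\le t$:
$$\|A_{s,t}\|_{L^p}\le C\varrho\,\phi(t-s),\qquad\|\mathbb A_{s,t}\|_{L^p}\le C\varrho\,\phi(t-s)^2. \tag{29}$$

**Comparison of the lifts.** Integration by parts gives
$$\mathbb Y_{s,t}-\mathbb M_{s,t}=\mathbb A_{s,t}+\int_s^tA_{s,u}\otimes dM_u+M_{s,t}\otimes A_{s,t}-\int_s^tdM_u\otimes A_{s,u}.$$
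By (29), BDG and $\Sigma\le\mathrm{Id}$, this has $L^p$ norm at most $C\varrho\,\phi(t-s)^2$.

For $t\le T$ and $\varepsilon\le1$ we have $\varepsilon\phi(t/\varepsilon^2)\le C_Tt^\gamma$. Thus, on $[0,T]$ and for every $p$,
$$\|X^\varepsilon_{s,t}-M^\varepsilon_{s,t}\|_{L^p}\le C\varrho|t-s|^\gamma,\qquad\|\mathbb X^\varepsilon_{s,t}-\mathbb M^\varepsilon_{s,t}\|_{L^p}\le C\varrho|t-s|^{2\gamma}.$$
By BDG, $\mathbf M^\varepsilon$ itself satisfies the same bounds without the factor $\varrho$, and hence so does $\mathbf X^\varepsilon$.

These are the hypotheses of the Kolmogorov criterion for the rough path distance [FH, Theorem 3.3]. Its conclusion is $\|d_{\gamma_0}(\mathbf X^\varepsilon,\mathbf M^\varepsilon)\|_{L^p}\le C\varrho$ for $\gamma_0<\gamma$.

Finally, $\langle M^\varepsilon\rangle_t-2\delta_Nt\,\mathrm{Id}=2\varepsilon^2Q_{t/\varepsilon^2}$. Summing (12) over at most $1+T/\varepsilon^2$ unit intervals bounds its supremum by $Cr$ in $L^p$. This proves (3).

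**Convergence in law.** We use two standard results. Continuous martingales started at $0$ whose brackets converge in probability to $2\delta t\,\mathrm{Id}$ converge in law to $\sqrt{2\delta}\,\tilde B$ [EK, Theorem 7.1.4]. If their expected brackets are bounded, their iterated Itô integrals converge jointly with them [KP, Theorem 2.2].

Both apply to $M^\varepsilon$, by (3) and $d\langle M^\varepsilon\rangle_t\le2\,\mathrm{Id}\,dt$. The latter bound, BDG and the rough path Kolmogorov criterion [FH, Theorem 3.1] give tightness of $\mathbf M^\varepsilon$ for $d_{\gamma_0}$. So $\mathbf M^\varepsilon$ converges, and by (3) so does $\mathbf X^\varepsilon$.

The Stratonovich lift adds $\frac12\langle M^\varepsilon\rangle_{s,t}$ to the second level. These brackets are uniformly Lipschitz and converge uniformly in probability. They therefore converge in the $2\gamma_0$-Hölder norm.

For the conditional statement, realize the sequence on one probability space. Every subsequence has a further subsequence with $\sum\varrho<\infty$. Along it, the conditional expectations of both errors in (3), given $Y_0$ and $\mathcal H$, tend to zero almost surely. The preceding argument then applies to the conditional laws, almost surely. ∎

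## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

**Symmetry.** Let $O$ be a signed permutation matrix. The process $(OY,h\circ O^{-1})$ solves the same system. By uniqueness, the invariant law is preserved by this map. So $OX^\varepsilon$ and $X^\varepsilon$ have the same law, and the limiting rough paths inherit this invariance.

In the limit, the expectations of $X_1\otimes X_1$ and of the two second levels over $[0,1]$ are $2\mathsf D_N$, $\mathsf A_N$ and $\mathsf D_N+\tilde{\mathsf A}_N$. These matrices commute with every $O$, so they are scalar.

The symmetric part of a Stratonovich second level is $\frac12X_{s,t}\otimes X_{s,t}$, and this identity passes to the limit. So $\tilde{\mathsf A}_N$ is also antisymmetric, and hence zero.

**Non-reversibility.** The generator on $\mathbb T^2\times H_N$ is elliptic. Writing $\mu$ also for the Gaussian density, it equals
$$g^{-1/2}\nabla_y\cdot(g^{1/2}\Sigma\nabla_y)+\mu^{-1}\nabla_h\cdot(\mu\,\Gamma\Pi\nabla_h).$$
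Reversibility with respect to a density $\rho$ would force $\nabla_y\log\rho=\frac12\nabla_y\log g$ and $\nabla_h\log\rho=\nabla_h\log\mu$. Then $\nabla_y\log g$ would not depend on $h$. But it vanishes for $h=0$ and not for $h=\sin2\pi y_1$. This proves part 1.

**Asymptotics.** Here $\varrho=2/\ell$. For large $N$, Theorem 1 gives, uniformly in $\varepsilon$,
$$\mathbb E[X_1^\varepsilon\otimes X_1^\varepsilon]=2\delta_N\mathrm{Id}+O(1/\ell),\qquad\mathbb E\,\mathbb X^\varepsilon_{0,1}=O(1/\ell).$$
It also bounds all higher moments, so we may let $\varepsilon\to0$. Thus $\delta_N^*=\delta_N+O(1/\ell)$ and $a_N=O(1/\ell)$. Part 3 now follows from (2).

**Uniformity.** Suppose part 2 fails along a sequence $\varepsilon_n\to0$ with cutoffs $N_n$. Passing to a subsequence, either $N_n$ is constant or $N_n\to\infty$. The first case contradicts [DKP].

In the second case, the lifts of $X^{\varepsilon_n}$ converge to those of $\tilde B$, by Theorem 1. By parts 1 and 3, so do the limiting rough paths with cutoff $N_n$. This is again a contradiction. ∎

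### Proof of Theorem 3

Constants here may depend on $\lambda$. Let $n=\mathcal N/|\mathcal N|$. By (10), $\Phi_v(0)=0$ and Gaussian integration by parts,
$$v\Phi_v(p)=\mathbb E\big[(p\cdot\mathcal N)\sqrt v\,\Phi(\sqrt v\mathcal N)\big]+O(|p|^2v^{-1/2}).$$
The integrand is bounded by $C|p|$. So as $v\to\infty$, locally uniformly in $p$ and $H$,
$$v\Phi_v(p)[H]\to-\mathbb E\big[(p\cdot n)\,n\,(\operatorname{tr}H-n\cdot Hn)\big]=\tfrac18(2Hp-3p\operatorname{tr}H). \tag{30}$$
We used $\mathbb E[n\otimes n]=\mathrm{Id}/2$ and $\mathbb E[(p\cdot n)(n\cdot Hn)n]=(p\operatorname{tr}H+2Hp)/8$.

Fix $j$. Then $(\log N)/v_j\to4\pi\kappa$ as $N\to\infty$. The conditional statement of Theorem 1 gives $(Y,h^{\le j})\Rightarrow(\tilde B,\tilde h^{\le j})$, with independent components. Write $A^{\le j}=\mathcal I(E_jF)$. By (8) and (30),
$$\big(Y,(\log N)A^{\le0},\dots,(\log N)A^{\le j}\big)\Rightarrow(\tilde B,U^0,\dots,U^j).$$

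By (13), for all large $N$ and all $j$,
$$\Big\|\sup_{t\le1}|(\log N)A^j_t|\Big\|_{L^2}\le C2^{-j/3}.$$
Fatou's lemma gives the same bound for $U^j-U^{j-1}$. Hence $U^j$ converges in $L^2(\Omega;C[0,1])$ to some $U$. The uniform tail bound then gives $(Y,(\log N)A)\Rightarrow(\tilde B,U)$.

It remains to show that $U\ne0$. The higher modes of $\tilde h$ are centred and independent of $(\tilde B,\tilde h^{\le0})$, and their gradient and Hessian at a point are uncorrelated. Therefore
$$\mathbb E[U^j_t\mid\tilde B,\tilde h^{\le0}]=U^0_t$$
for all $j$, and the same holds for $U_t$. The derivative of $U^0$ at $t=0$ is a nonzero quadratic polynomial in four independent Gaussian variables. So $U^0\ne0$, and hence $U\ne0$. ∎
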